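# Long horizons in nonlinear optimal stopping: an elementary proof and an exact error formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rozkosz proved that the finite-horizon value of an optimal stopping problem under a nonlinear $f$-expectation converges to the infinite-horizon value along the underlying Markov process, with an explicit error bound. Their proof rests on the theory of reflected backward stochastic differential equations (BSDEs). We give a short, self-contained proof that uses no reflected equations and no stochastic calculus. It needs fewer hypotheses and gives an exact formula for the error.

## 1. The theorem

Let $(X,\mathbb P_x)$ be a Borel right Markov process on $E$, with cemetery $\partial$ and usual augmented filtration $(\mathcal F_t)$. By convention $X_\infty=\partial$, and functions vanish at $\partial$. Let $D\subset E$ be open, and put
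$$\tau=\inf\{t\ge0:X_t\notin D\},\qquad P^D_tu(x)=\mathbb E_x[u(X_t);\,t<\tau].$$
The data are real Borel functions $g$ on $E\times\mathbb R$, $h$ and $\varphi$ on $E$, and $\psi$ on $E\setminus D$. We assume the following for every $x\in D$.

- **(A1)** $g(x,\cdot)$ is continuous and nonincreasing.
- **(A2)** $\mathbb E_x\int_0^\tau|g(X_r,0)|\,dr<\infty$, and $\int_0^\tau|g(X_r,y)|\,dr<\infty$ $\mathbb P_x$-a.s. for each $y$.
- **(A3)** Under $\mathbb P_x$, the process $h(X_{t\wedge\tau})$ is càdlàg, is of class (D), and tends a.s. to $\psi(X_\tau)$ as $t\to\infty$.
- **(A4)** $P^D_t|\varphi|(x)<\infty$ for all $t$.

Class (D) means that the values at finite stopping times are uniformly integrable.

For a stopping time $\sigma\le\tau$ and $\xi\in L^1(\mathcal F_\sigma,\mathbb P_x)$, Peng's $f$-expectation [5] is $\mathcal E^x_{s,\sigma}[\xi]=Y_s$. Here $Y$ is the unique adapted càdlàg process of class (D), constant from time $\sigma$ on, such that $Y_t\to\xi$ a.s. and
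$$Y_t+\int_0^{t\wedge\sigma}g(X_r,Y_r)\,dr$$
is a $\mathbb P_x$-local martingale. By Blumenthal's law, $Y_0$ is a constant. The value functions are
$$V(x)=\sup_{\sigma\le\tau}\mathcal E^x_{0,\sigma}\big[h(X_\sigma)1_{\{\sigma<\tau\}}+\psi(X_\tau)1_{\{\sigma=\tau\}}\big],$$
$$v_t(x)=\sup_{\sigma\le t\wedge\tau}\mathcal E^x_{0,\sigma}\big[h(X_\sigma)1_{\{\sigma<t\wedge\tau\}}+\psi(X_\tau)1_{\{\sigma=\tau\}}+\varphi(X_t)1_{\{\sigma=t<\tau\}}\big].$$
Both equal $\psi$ outside $D$. The error along the process is
$$e_t(x)=\sup_{\alpha\le t\wedge\tau}\mathbb E_x\big|v_{t-\alpha}(X_\alpha)-V(X_\alpha)\big|.$$
All these suprema are over stopping times.

**Theorem.** *Assume (A1)–(A4). Then $V$ and $(t,x)\mapsto v_t(x)$ are finite and universally measurable, and for all $x\in D$ and $t>0$,*
$$e_t(x)=P^D_t|\varphi-V|(x).\tag{1}$$
*Moreover:*

*(i) As $t\to\infty$, $e_t(x)\to0$ if and only if $P^D_t|\varphi|(x)\to0$.*

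*(ii) Let $\gamma$ be a Borel function such that $\gamma(X_{\cdot\wedge\tau})$ is a difference of two càdlàg $\mathbb P_x$-supermartingales of class (D). Let $C$ be the finite variation part of its Doob–Meyer decomposition. Then*
$$e_t(x)\le P^D_t|\gamma-\varphi|(x)+\mathbb E_x\int_{t\wedge\tau}^{\tau}|g(X_r,\gamma(X_r))|\,dr+\mathbb E_x\int_{t\wedge\tau}^{\tau}|dC_r|+\sup_{t\wedge\tau\le\sigma\le\tau}\mathbb E_x|\gamma-h|(X_\sigma).$$

Stieltjes integrals $\int_a^b$ are taken over $(a,b]\cap\mathbb R$.

### What was known

The "if" part of (i) together with (ii) is the main theorem of Klimsiak and Rozkosz [1, Theorem 4.6]. Their $V_T(s,x)$ is our $v_{T-s}(x)$. Their hypotheses (H), (S1)–(S3) and $\mathbb E_x|\varphi(X_t)|<\infty$ imply (A1)–(A4).

For general $D$ they insert the factor $1_{\{\alpha<t\wedge\tau\}}$ in the definition of $e_t$, which can only decrease it. They omit this factor when $D$ is Dirichlet regular. In that case their exit time $\inf\{t>0:X_t\notin D\}$ equals $\tau$ a.s. from every starting point, so their quantity is exactly $e_t$. The theorem above therefore contains both versions.

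The only earlier proof I know is the one in [1]. It has five ingredients:

1. Existence for reflected BSDEs with a class (D) barrier and unbounded terminal time, and convergence of their penalization scheme [2, 3].
2. Identification of the solutions with optimal stopping values.
3. A Markov representation theorem for BSDEs [4], applied to the penalized equations for $X$ and again for the space-time process.
4. A stability theorem for reflected BSDEs [3].
5. An auxiliary reflected equation that prolongs the finite-horizon solution beyond its horizon.

### What is new

The main contribution is the proof. Ingredients 1, 2, 4 and 5 disappear. Of ingredient 3 only a fixed-time statement remains, and it is read off from Picard iteration.

The idea is as follows. Let $Q_\delta$ be one step of backward induction with mesh $\delta$. Because $g$ is nonincreasing,
$$|Q_\delta u-Q_\delta u'|\le P^D_\delta|u-u'|$$
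whenever $u=u'$ outside $D$. In the limit of small mesh, induction over a time interval of length $t$ sends $\varphi$ to $v_t$ and $V$ to itself. Hence $|v_t-V|\le P^D_t|\varphi-V|$, and the ordinary strong Markov property turns this into (1).

The statement also gains something. Formula (1) and the "only if" part of (i) are not stated in [1], although the inequality $\le$ in (1) is implicit in Theorems 3.3(i) and 4.4 there. We also drop two assumptions of [1]: transience of $(P^D_t)$, and the ordering of $h$ and $\varphi$ in hypothesis (E3).

Sections 2–4 contain the argument. Section 5 constructs the $f$-expectation, which [1] takes from the literature, so that no result on BSDEs is assumed. We use only basic martingale theory and standard facts on right processes [9].

Several ingredients are old. Approximation by backward induction on a grid is classical in linear optimal stopping [6, Chapter 3]. Nonlinear dynamic programming on a fixed grid is studied in [7, 8]. Estimates like Lemma 1 are obtained in [2, 4] from the Tanaka–Meyer formula; we use the familiar device of stopping at the first change of sign. Section 5 follows the truncation and localization approach of [2, 4].

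## 2. Removing the exit time

From now on, $X$ denotes the stopped process $X_{\cdot\wedge\tau}$, and outside $D$ we redefine
$$g=0,\qquad h=\varphi=\psi.$$
This changes nothing in the theorem, since $h(X_\tau)=\psi(X_\tau)$ a.s. by (A3). Neither the reward nor the equation changes if $\sigma$ is replaced by $\sigma\wedge\tau$. Thus
$$V(x)=\sup_{\sigma\le\infty}\mathcal E^x_{0,\sigma}[h(X_\sigma)],\qquad v_t(x)=\sup_{\sigma\le t}\mathcal E^x_{0,\sigma}\big[h(X_\sigma)1_{\{\sigma<t\}}+\varphi(X_t)1_{\{\sigma=t\}}\big].\tag{2}$$

By right-continuity $X_\tau\notin D$, so the stopped process is strong Markov, with the points outside $D$ absorbing. Its transition semigroup $(P_t)$ satisfies
$$\mathbb E_x[u(X_t)\mid\mathcal F_\alpha]=P_{t-\alpha}u(X_\alpha)\tag{3}$$
for measurable $u\ge0$ and stopping times $\alpha\le t$. If $u$ vanishes outside $D$, then $P_tu=P^D_tu$.

For deterministic functions, "measurable" will mean universally measurable. The kernel $P_t(x,\cdot)$ is measurable in $(t,x)$, by right-continuity of the paths. Integration against a measurable kernel preserves joint measurability [10, §7.7].

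Let $\mathcal L$ be the set of measurable functions $u$ with $P_t|u|(x)<\infty$ for all $t\ge0$ and all $x$. By (A3) and (A4), $h,\varphi\in\mathcal L$.

## 3. One inequality

Fix $x$ and drop it from the notation. Call a process *regular* if it is adapted, càdlàg, of class (D), and a.s. convergent at infinity.

Put $G_r(k)=\max_{|z|\le k+1}|g(X_r,z)|$. By (A1) the maximum is attained at an endpoint. Hence, by (A2), almost surely
$$\int_0^\infty G_r(k)\,dr<\infty\quad\text{for all }k\ge0.\tag{4}$$
A *driver* is a progressively measurable random function $f(r,y)$, continuous and nonincreasing in $y$, with
$$|f(r,0)|\le|g(X_r,0)|,\qquad |f(r,y)|\le G_r(|y|).$$
A regular process $Y$ *solves* $(\xi,f)$ if $Y_\infty=\xi$ and $Y_t+\int_0^tf(r,Y_r)\,dr$ is a local martingale.

In these terms, $\mathcal E_{\cdot,\sigma}[\xi]$ is the solution for the driver $g(X_r,y)1_{\{r<\sigma\}}$. Indeed, after $\sigma$ such a solution is a uniformly integrable martingale with $\mathcal F_\sigma$-measurable limit, so it is constant there.

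**Lemma 1.** *Let $Y$ solve $(\xi,f)$. Let $H$ be regular, and let $C$ be an adapted càdlàg process of locally finite variation such that $H-C$ is a local martingale. For $s\ge0$ and any stopping time $\beta\ge s$,*
$$(Y_s-H_s)^\pm\le\mathbb E\Big[(Y_\beta-H_\beta)^\pm+\int_s^\beta\big|f(r,H_r)\,dr+dC_r\big|\ \Big|\ \mathcal F_s\Big].$$
*Consequently the same holds with $|\cdot|$ in place of $(\cdot)^\pm$.*

*Proof.* Put $Z=Y-H$, and let $I$ denote the integral above. The process $N_t=Z_t+\int_0^tf(r,Y_r)\,dr+C_t$ is a local martingale. Let $\kappa_j\uparrow\infty$ be bounded stopping times that reduce it, and set
$$\rho=\inf\{r\ge s:Z_r\le0\}\wedge\beta,\qquad \rho_j=\rho\wedge(\kappa_j\vee s).$$
On $[s,\rho)$ we have $Y_r>H_r$, so $f(r,Y_r)\le f(r,H_r)$. Therefore
$$Z_s\le Z_{\rho_j}+I-(N_{\rho_j}-N_s),$$
and $Z_s\le\mathbb E[Z_{\rho_j}+I\mid\mathcal F_s]$. Regularity gives $Z_{\rho_j}\to Z_\rho$ in $L^1$, and right-continuity gives $Z_\rho\le Z_\beta^+$. This proves the bound for $Z_s^+$. The bound for $Z_s^-$ is symmetric. ∎

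Taking $H=0$ gives
$$|Y_s|\le\mathbb E\Big[|\xi|+\int_s^\infty|g(X_r,0)|\,dr\ \Big|\ \mathcal F_s\Big].\tag{5}$$
Taking for $H$ a solution $Y'$ of $(\xi',f')$ gives
$$(Y_s-Y'_s)^\pm\le\mathbb E\Big[(Y_\beta-Y'_\beta)^\pm+\int_s^\beta|f-f'|(r,Y'_r)\,dr\ \Big|\ \mathcal F_s\Big],\tag{6}$$
and likewise for absolute values. In particular, solutions are unique.

The next lemma lists the basic properties of $\mathcal E$. It involves no optimization and is proved in Section 5.

**Lemma 2.**

*(a) $\mathcal E_{\cdot,\sigma}[\xi]$ exists for every stopping time $\sigma$ and every $\xi\in L^1(\mathcal F_\sigma)$.*

*(b) If $\sigma_n\to\sigma$ a.s. and $\xi_n\to\xi$ in $L^1$, where $\xi_n\in L^1(\mathcal F_{\sigma_n})$ and $\xi\in L^1(\mathcal F_\sigma)$, then $\mathcal E_{0,\sigma_n}[\xi_n]\to\mathcal E_{0,\sigma}[\xi]$.*

*(c) For $u\in\mathcal L$, put $S_tu(x)=\mathcal E^x_{0,t}[u(X_t)]$. This is measurable in $(t,x)$, jointly with any real parameter on which $u$ depends jointly measurably. Moreover,*
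$$\mathcal E^x_{s,s+t}[u(X_{s+t})]=S_tu(X_s)\quad\mathbb P_x\text{-a.s.}$$
*In particular, $S_tu\in\mathcal L$.*

## 4. Proof of the theorem

The functions $V$ and $v_t$ are finite by (5) and (A2)–(A4). Define $Q_\delta:\mathcal L\to\mathcal L$ by
$$Q_\delta u=\max(h,S_\delta u).$$

**Step 1: backward induction.** Let $u\in\mathcal L$ and $t_i=s+i\delta$ for $0\le i\le N$. We claim that for every stopping time $\sigma$ with values in $\{t_0,\dots,t_N\}$,
$$\mathcal E_{s,\sigma}\big[h(X_\sigma)1_{\{\sigma<t_N\}}+u(X_{t_N})1_{\{\sigma=t_N\}}\big]\le Q_\delta^Nu(X_s),\tag{7}$$
*with equality for some such $\sigma$.*

Let $Y$ be the solution on the left of (7), and put $Z_i=Q_\delta^{N-i}u(X_{t_i})$. We show by downward induction that $Y_{t_i}\le Z_i$ on $\{\sigma\ge t_i\}$. For $i=N$ there is equality. Let $i<N$.

On $\{\sigma=t_i\}$ we have $Y_{t_i}=h(X_{t_i})\le Z_i$. On the event $\{\sigma>t_i\}\in\mathcal F_{t_i}$, the processes $Y$ and $\mathcal E_{\cdot,t_{i+1}}[Z_{i+1}]$ have the same driver during $[t_i,t_{i+1})$. On this event, (6), the induction hypothesis and Lemma 2(c) give
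$$Y_{t_i}\le\mathcal E_{t_i,t_{i+1}}[Z_{i+1}]=S_\delta Q_\delta^{N-i-1}u(X_{t_i})\le Z_i.$$
If $\sigma$ is the first $t_i$ for which $Z_i=h(X_{t_i})$ or $i=N$, the same induction gives equality throughout.

**Step 2: refining the grid.** Fix $t>0$, and put $\delta=t/n$ and $W_n=Q_\delta^{n^2}h$. We claim that, pointwise as $n\to\infty$,
$$Q_\delta^n\varphi\to v_t,\qquad W_n\to V,\qquad Q_\delta^nW_n\to V.\tag{8}$$
By Step 1 with $s=0$, each left side is the corresponding supremum in (2), restricted to stopping times on a grid of mesh $\delta$. The three grids end at $t$, $nt$ and $(n+1)t$. So each left side is at most its claimed limit. In particular, $h\le W_n\le V$.

Conversely, take any $\sigma$ allowed in (2). Let $\sigma_n$ be the smaller of $\delta\lceil\sigma/\delta\rceil$ and the last grid point. Then $\sigma_n\to\sigma$, and on $\{\sigma<\infty\}$ we eventually have $\sigma_n\ge\sigma$. In the finite-horizon case, $\sigma_n<t$ eventually on $\{\sigma<t\}$, while $\sigma_n=t$ on $\{\sigma=t\}$. By (A3) and (A4), the rewards converge a.s. and in $L^1$. Lemma 2(b) now gives (8).

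By (8) and Lemma 2(c), the functions $V$ and $(t,x)\mapsto v_t(x)$ are measurable.

**Step 3: the error formula.** By (6),
$$|Q_\delta u-Q_\delta u'|\le|S_\delta u-S_\delta u'|\le P_\delta|u-u'|.$$
Iterating $n$ times gives $|Q_\delta^n\varphi-Q_\delta^nW_n|\le P_t|\varphi-W_n|$. Since $|\varphi-W_n|\le|\varphi-h|+|\varphi-V|$, dominated convergence and (8) yield
$$|v_t-V|\le P_t|\varphi-V|.\tag{9}$$
Where the right side is infinite there is nothing to prove. Inequality (9) also holds for $t=0$, since $v_0=\varphi$.

Now let $\alpha\le t\wedge\tau$. Inequality (9) holds for every horizon and every point, so we may apply it at $(t-\alpha,X_\alpha)$. By (3),
$$\mathbb E_x|v_{t-\alpha}(X_\alpha)-V(X_\alpha)|\le\mathbb E_x\big[P_{t-\alpha}|\varphi-V|(X_\alpha)\big]=P_t|\varphi-V|(x)=P^D_t|\varphi-V|(x).$$
Equality holds for $\alpha=t\wedge\tau$, because $v_0=\varphi$ and all the value functions equal $\psi$ outside $D$. This proves (1).

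**Step 4: the tail of $V$.** Let $\gamma$ and $C$ be as in (ii). With the supremum taken over bounded stopping times, put
$$B_t(\gamma)=\sup_{\sigma\ge t}\mathbb E_x\big[|h-\gamma|(X_\sigma);\,t<\tau\big]+\mathbb E_x\int_t^\infty|g(X_r,\gamma(X_r))|\,dr+\mathbb E_x\int_t^\infty|dC_r|.$$
For every bounded $\sigma\ge t$, Lemma 1 with $H=\gamma(X)$, $s=t$ and $\beta=\sigma$ gives
$$\mathbb E_x\big[\,|\mathcal E_{t,\sigma}[h(X_\sigma)]-\gamma(X_t)|;\,t<\tau\big]\le B_t(\gamma).\tag{10}$$
By Step 1 with $s=t$, we have $W_n(X_t)=\mathcal E_{t,\sigma}[h(X_\sigma)]$ for one such $\sigma$. Hence $P^D_t|W_n-\gamma|(x)\le B_t(\gamma)$, and Fatou's lemma gives
$$P^D_t|V-\gamma|(x)\le B_t(\gamma).\tag{11}$$
Part (ii) follows from (1), (11) and the triangle inequality.

For (i), take $\gamma=0$. Then (1) and (11) give
$$\big|e_t(x)-P^D_t|\varphi|(x)\big|\le P^D_t|V|(x)\le B_t(0).$$
It remains to show that $B_t(0)\to0$. Here $C=0$, and the term containing $g$ tends to zero by (A2).

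For the supremum, take any $t_k\to\infty$ and any bounded stopping times $\sigma_k\ge t_k$. Then $h(X_{\sigma_k})1_{\{t_k<\tau\}}\to0$ a.s. Indeed, on $\{\tau<\infty\}$ the indicator eventually vanishes, and on $\{\tau=\infty\}$ the limit is $\psi(\partial)=0$ by (A3). Class (D) gives convergence in $L^1$. ∎

**Remark (a single starting point).** Proposition 4.1 of [1] gives the convergence and the bound (ii) for $|v_t(x)-V(x)|$ when (A2)–(A4) are assumed only at that $x$. This also follows, because Lemmas 1 and 2(a,b) involve only the measure $\mathbb P_x$.

By Lemma 2(b), bounded $\sigma$ suffice in (2). Compare $\sigma$ in the infinite-horizon problem with $\sigma\wedge t$ in the finite-horizon problem, using (6) with $s=0$ and $\beta=\sigma\wedge t$. The two solutions agree at time $\beta$ unless $\sigma\ge t$ and $\tau>t$. On that event we may replace $\sigma$ by $\sigma\vee t$, again by (6). Hence
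$$|v_t(x)-V(x)|\le\sup_{\sigma\ge t\text{ bounded}}\mathbb E_x\big[\,|\mathcal E_{t,\sigma}[h(X_\sigma)]-\varphi(X_t)|;\,t<\tau\big]\le P^D_t|\gamma-\varphi|(x)+B_t(\gamma)$$
by (10). Taking $\gamma=0$ gives the convergence.

## 5. Construction of the $f$-expectation

One limiting argument gives both existence and continuity.

**Lemma 3.** *Let $f_n$ and $f$ be drivers such that, a.s. and for almost every $r$, $f_n(r,\cdot)\to f(r,\cdot)$ locally uniformly. Suppose that $\xi_n\to\xi$ in $L^1$ and that $Y^n$ solves $(\xi_n,f_n)$. Then $(\xi,f)$ has a solution $Y$, and $\sup_s|Y^n_s-Y_s|\to0$ in probability.*

*Proof.* By uniqueness, it suffices to show that every subsequence has a further subsequence converging to a solution. We may therefore assume $\sum_n\mathbb E|\xi_n-\xi|<\infty$. Then
$$\eta=\sup_n|\xi_n|+\int_0^\infty|g(X_r,0)|\,dr$$
is integrable. By (5), $|Y^n_s|\le U_s:=\mathbb E[\eta\mid\mathcal F_s]$. The càdlàg martingale $U$ has a.s. bounded paths.

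Put $A_t=\int_0^t|f_n-f_m|(r,Y^m_r)\,dr$. The integrand is at most $2G_r(U_r)$, so (4) and dominated convergence give $A_\infty\to0$ a.s. as $n,m\to\infty$.

Given $\varepsilon>0$, apply (6) with $\beta=\inf\{t\ge s:A_t\ge\varepsilon\}$. We have $A_\beta-A_s\le\varepsilon$. On $\{\beta<\infty\}$ we also have $A_\infty\ge\varepsilon$ and $|Y^n_\beta-Y^m_\beta|\le2\mathbb E[\eta\mid\mathcal F_\beta]$. Hence
$$|Y^n_s-Y^m_s|\le\varepsilon+\mathbb E\big[\,|\xi_n-\xi_m|+2\eta1_{\{A_\infty\ge\varepsilon\}}\ \big|\ \mathcal F_s\big].$$
The variable inside the conditional expectation tends to zero in $L^1$. By Doob's maximal inequality, $(Y^n)$ is Cauchy for uniform convergence in probability. Along a subsequence it converges uniformly a.s. to an adapted càdlàg process $Y$, with $|Y|\le U$ and $Y_\infty=\xi$. Thus $Y$ is regular.

Finally, let $\kappa_j=\inf\{t:\int_0^tG_r(U_r)\,dr\ge j\}$, so that $\kappa_j\uparrow\infty$. The local martingales
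$$Y^n_{t\wedge\kappa_j}+\int_0^{t\wedge\kappa_j}f_n(r,Y^n_r)\,dr$$
are bounded in absolute value by $U_{t\wedge\kappa_j}+j$, so they are martingales. By dominated convergence they converge, a.s. and in $L^1$, to the same expression with $Y$ and $f$. This limit is therefore a martingale, and $Y$ solves $(\xi,f)$. ∎

*Proof of Lemma 2.* (a) Truncate $g(z,\cdot)$ at the levels $\pm n$, and interpolate linearly between the points of $\frac1n\mathbb Z$. Call the result $g_n(z,\cdot)$. It is nonincreasing, bounded by $n$, and Lipschitz with constant $L=2n^2$. It converges locally uniformly to $g(z,\cdot)$, and
$$f_n(r,y)=g_n(X_r,y)1_{\{r<\sigma\wedge n\}}$$
is a driver.

Define the càdlàg Picard iterates by $Y^{n,0}=0$ and
$$Y^{n,k+1}_s=\mathbb E\Big[\xi+\int_s^\infty f_n(r,Y^{n,k}_r)\,dr\ \Big|\ \mathcal F_s\Big].$$
By induction, $|Y^{n,k+1}_s-Y^{n,k}_s|\le(L(n-s)^+)^k/k!$ for $k\ge1$. So the iterates converge uniformly to a solution $Y^n$ of $(\xi,f_n)$. Now let $n\to\infty$ and apply Lemma 3.

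(b) Apply Lemma 3 to the drivers $g(X_r,y)1_{\{r<\sigma_n\}}$.

(c) Run the construction in (a) with $\sigma=T$, $\xi=u(X_T)$ and $n\ge T$. Define $w_{n,0}=0$ and
$$w_{n,k+1}(t,z)=P_tu(z)+\int_0^t\!\int g_n\big(z',w_{n,k}(t-r,z')\big)\,P_r(z,dz')\,dr.$$
These functions do not depend on $x$ or $T$. They are measurable in $(t,z)$, jointly with any parameter in $u$. The Markov property, Fubini's theorem and induction on $k$ give, for each $x$ and each $s\le T$,
$$Y^{n,k}_s=w_{n,k}(T-s,X_s)\quad\mathbb P_x\text{-a.s.}\tag{12}$$
Taking $s=0$ shows that $S_Tu(x)=\lim_n\lim_kw_{n,k}(T,x)$ for every $(T,x)$. This proves measurability.

For general $s$, take the same limits in (12). The left side converges in probability to $\mathcal E^x_{s,T}[u(X_T)]$, and the right side converges pointwise to $S_{T-s}u(X_s)$. This is the asserted identity. Its left side is integrable, so $S_tu\in\mathcal L$. ∎

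## References

1. T. Klimsiak and A. Rozkosz, *Long-time asymptotic behaviour of the value function in nonlinear stopping problems*, arXiv:2004.08197; published in ALEA Lat. Am. J. Probab. Math. Stat. Numbering refers to the arXiv version.
2. T. Klimsiak, *Systems of quasi-variational inequalities related to the switching problem*, Stochastic Process. Appl. 129 (2019); arXiv:1609.02221.
3. T. Klimsiak, *Non-semimartingale solutions of reflected BSDEs and applications to Dynkin games*, Stochastic Process. Appl. 134 (2021); arXiv:1804.10880.
4. T. Klimsiak and A. Rozkosz, *Dirichlet forms and semilinear elliptic equations with measure data*, J. Funct. Anal. 265 (2013); arXiv:1207.2263.
5. S. Peng, *Backward SDE and related $g$-expectation*, in Backward Stochastic Differential Equations, Pitman Res. Notes Math. Ser. 364, Longman, 1997.
6. A. N. Shiryaev, *Optimal Stopping Rules*, Springer, 1978.
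7. M. Grigorova, M.-C. Quenez and P. Yuan, *Optimal stopping: Bermudan strategies meet non-linear evaluations*, arXiv:2301.11102.
8. M. Grigorova and O. Aldalbahi, *Non-linear optimal stopping with Bermudan strategies: the infinite horizon case*, arXiv:2608.08299.
9. M. Sharpe, *General Theory of Markov Processes*, Academic Press, 1988.
10. D. P. Bertsekas and S. E. Shreve, *Stochastic Optimal Control: The Discrete Time Case*, Academic Press, 1978.
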